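\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\loc}{\mathsf{loc}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\lquo}{\backslash}
\newcommand{\blk}[1]{\langle #1\rangle}

\begin{document}

\title{Myhill-Nerode Theorem for Synchronised Products of Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove a Myhill-Nerode theorem for synchronised products of finite automata whose communication follows a tree. A regular trace language is recognised by such a product precisely when, at every edge of the tree, the number of quotients by faces with a common signature is bounded. From this criterion we derive a polynomial-time test for being a synchronised product language. Already for two processes, decidability was left open by Berstel, Boasson and Latteux. We then show that the problem is undecidable for three processes which communicate in pairs, and indeed for every architecture which does not follow a tree.
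\end{abstract}

\section{Introduction}

\begin{figure}[tp]
  \centering
  \begin{tikzpicture}[pr/.style={circle,draw,inner sep=2pt}]
    \node[pr,label=above:$b$] (a1) at (0,0.5) {1};
    \node[pr,label=above:$c$] (a2) at (1.8,0.5) {2};
    \draw (a1) -- node[below] {$a$} (a2);
    \node[pr] (b1) at (4,1.1) {1};
    \node[pr] (b2) at (4,-0.1) {2};
    \node[pr] (b3) at (5.2,0.5) {3};
    \node[pr] (b4) at (6.6,0.5) {4};
    \draw (b1) -- (b3) -- (b4);
    \draw (b2) -- (b3);
    \node[pr] (c1) at (8.8,-0.1) {1};
    \node[pr] (c2) at (10.4,-0.1) {2};
    \node[pr] (c3) at (9.6,1.1) {3};
    \draw (c1) -- (c2) -- (c3) -- (c1);
  \end{tikzpicture}
  \caption{Three architectures, with lines joining processes that share actions. Being a product language is decidable in polynomial time for the first two and undecidable for the third.}
  \label{fig:arch}
\end{figure}

Synchronised products \cite{Arnold, Duboc, Zielonka} describe a distributed system as a collection of finite automata which execute their common actions jointly. They are also known as mixed products or loosely cooperating automata, and they serve as a semantics for temporal logic \cite{Thiagarajan} and as a target for synthesis \cite{CMT}. In contrast to Zielonka's asynchronous automata \cite{Zielonka}, the processes exchange no information when they meet; only the choice of initial and accepting states is global. Consider the two processes on the left of Figure~\ref{fig:arch}, which share the action $a$ and have private actions $b$ and $c$. A product can check that the numbers of $b$'s and $c$'s have the same parity. It cannot check that between any two consecutive $a$'s, a $b$ occurs if and only if a $c$ does.

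Asynchronous automata recognise all regular languages which are closed under commuting independent actions. Products recognise a proper subclass, the finite unions of direct products of regular languages. This raises the problem of deciding whether a given regular language belongs to the subclass. For a single direct product the test is classical: one compares the language with the product of its projections, see \cite{Mukund}. For two processes and a number $k$ given in advance, Berstel, Boasson and Latteux \cite{BBL} decide whether $k$ direct products suffice, and they leave open the problem without a bound on $k$. To the best of our knowledge it has remained open, both for two processes and in general. We settle it for every architecture.

Our starting point is the Myhill-Nerode theorem of Fahrenberg and Ziemia\'nski for higher-dimensional automata \cite{FZ}. They observe that the quotient of a language by an execution is too coarse to build a concurrent automaton from. One also needs the \emph{signature} of the execution, which records its interface, and the quotients by its \emph{faces}, which arise by removing events. We carry this idea over to products. Here a face is what remains of an execution after removing the events private to one part of the system, and its signature is the sequence of actions shared with that part.

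The first of our three results is a Myhill-Nerode theorem for systems whose communication follows a tree: a regular trace language is a product language if and only if, at each edge, there are boundedly many face quotients per signature. A new difficulty is that there are infinitely many signatures, so that a process cannot store the class of its face. It can, however, compute the \emph{number} of that class among the classes with the same signature. The numbering uses lexicographically least representatives, a standard tool for synchronous relations, cf.~\cite{CCG}.

Our second result turns the criterion into an algorithm. We show that it fails exactly when the minimal automaton contains a certain pattern of five states, which can be found in polynomial time. The pattern is derived from the ambiguity criterion of Weber and Seidl \cite{WS}; patterns of a similar kind are used for monadic decomposability in \cite{BHLLN}.

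The third result is that trees are the exact limit: for every other architecture the problem is undecidable. The main gadget is a version of the index function of communication complexity \cite{KN}. The reduction to two families of minimal cyclic architectures is familiar from database theory \cite{BFMY, AK}.

\medskip
Sections~\ref{se:alph} and~\ref{se:prod} recall distributed alphabets and product automata, and Section~\ref{se:faces} introduces quotients by faces. The Myhill-Nerode theorem is proved in Section~\ref{se:mn} and made algorithmic in Section~\ref{se:ladders}. Section~\ref{se:cyclic} treats the remaining architectures.

\section{Distributed alphabets}
\label{se:alph}

Every action of a distributed system involves a fixed group of processes, and a process witnesses only the actions in which it takes part. The architecture of the system prescribes which groups may occur.

Formally, a \emph{distributed alphabet} is a family $(\Sigma_p)_{p\in P}$ of finite alphabets, indexed by a finite non-empty set of \emph{processes}. We put $\Sigma_J=\bigcup_{p\in J}\Sigma_p$ for $J\subseteq P$ and write $\Sigma$ both for $\Sigma_P$ and for the family. The \emph{location} of $a\in\Sigma$ is $\loc(a)=\{p\mid a\in\Sigma_p\}$. Letters with disjoint locations are \emph{independent}.

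For a word $w$ and an alphabet $\Theta$, the word $w|_\Theta$ is obtained by erasing all letters outside $\Theta$. The \emph{view} of process $p$ is $w|_p=w|_{\Sigma_p}$. We write $u\sim v$ if $u|_p=v|_p$ for all $p$. This is a congruence, and a language is \emph{closed} (or a trace language) if it is a union of $\sim$-classes.

\begin{lemma}[{\cite{CP}}]
  \label{l:proj}
  We have $u\sim v$ if and only if $u$ can be transformed into $v$ by repeatedly exchanging adjacent independent letters.
\end{lemma}

An \emph{architecture} is a set $P$ of processes together with a family of non-empty subsets of $P$, called \emph{types}. A distributed alphabet is \emph{over} the architecture if all its locations are types. A \emph{communication tree} for an architecture is a tree with vertex set $P$ in which every type is connected; for a distributed alphabet, we require this of every location. An architecture is \emph{acyclic} if it has a communication tree, and \emph{cyclic} otherwise.

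\begin{example}
  Every architecture with two processes is acyclic. So is the one with types $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$. The \emph{triangle}, with types $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$, is cyclic.
\end{example}

\begin{lemma}
  \label{l:obstruction}
  Every cyclic architecture has types $t_1,\dots,t_n$ such that either
  \begin{enumerate}
  \item $n\ge3$, any $n-1$ of these types have a common process, but all $n$ do not; or
  \item $n\ge4$, and for $i\ne j$ the types $t_i$ and $t_j$ intersect if and only if $i-j\equiv\pm1\pmod n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A hypergraph has a join tree if and only if it is conformal and chordal \cite{BFMY}. In our terms, an architecture is acyclic if and only if every family of pairwise intersecting types has a common process and the intersection graph of the types has no chordless cycle of length at least four. A minimal family violating the first condition is as in~1, and a chordless cycle is as in~2.
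\end{proof}

\section{Product automata and their languages}
\label{se:prod}

A \emph{product automaton} consists of a finite $\Sigma_p$-labelled transition system with state set $Q_p$ for each process $p$, together with sets of initial and accepting tuples in $\prod_p Q_p$. On a letter $a$, every process in $\loc(a)$ takes an $a$-transition of its own, and the others stay where they are. The languages of product automata are called (synchronised) \emph{product languages}.

A \emph{direct product} is a language $\{w\in\Sigma^*\mid w|_p\in K_p\text{ for all }p\}$ with regular $K_p\subseteq\Sigma_p^*$. A \emph{colouring} $h$ is a family of morphisms $h_p:\Sigma_p^*\to M_p$ into finite monoids, and we write $h(w)=(h_p(w|_p))_{p\in P}$. The next lemma is standard.

\begin{lemma}
  \label{l:product}
  The following are equivalent for $L\subseteq\Sigma^*$.
  \begin{itemize}
  \item[\rm(a)] $L$ is a product language.
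  \item[\rm(b)] $L$ is a finite union of direct products.
  \item[\rm(c)] There is a colouring $h$ such that $h(w)$ determines whether $w\in L$.
  \end{itemize}
\end{lemma}

\begin{proof}
  The words leading from one given tuple of states to another form a direct product, so (a) implies (b). For (b)$\implies$(c), let $h_p$ recognise all the languages $K_p$ that occur in the union. For (c)$\implies$(a), take $Q_p=M_p$ with right multiplication.
\end{proof}

In particular, product languages are regular and closed. A regular condition on $w|_p$ is also a regular condition on $w|_q$ whenever $\Sigma_p\subseteq\Sigma_q$, which gives:

\begin{lemma}
  \label{l:dominated}
  If $p\ne q$ and $\Sigma_p\subseteq\Sigma_q$, then deleting the process $p$ changes neither $\sim$ nor the class of product languages. \qed
\end{lemma}

\begin{example}
  \label{ex:two}
  Let $\Sigma_1=\{a,b\}$ and $\Sigma_2=\{a,c\}$. The language $L_{\mathrm{par}}$ of words in which the numbers of $b$'s and $c$'s have the same parity is a union of two direct products. The language $L_{\mathrm{eq}}=((\varepsilon+bc+cb)a)^*$ is regular and closed; we will see that it is not a product language.
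\end{example}

\section{Quotients by faces}
\label{se:faces}

We now split the processes into two groups and ask how much one group has to tell the other, given that both know the actions they have shared.

A \emph{cut} is a set $J$ with $\emptyset\ne J\subsetneq P$. It determines the alphabets
\[
  \Lambda=\Sigma_J,\qquad \Pi=\Sigma_{P-J},\qquad \Theta=\Lambda\cap\Pi .
\]
The \emph{faces} of $w\in\Sigma^*$ are $w|_\Lambda$ and $w|_\Pi$, and the \emph{signature} of a word $g$ is $\sig(g)=g|_\Theta$. Words $g\in\Lambda^*$ and $d\in\Pi^*$ \emph{match} if they have the same signature $a_1\dotsm a_n$. In that case we write $g=g_0a_1g_1\dotsm a_ng_n$ and $d=d_0a_1d_1\dotsm a_nd_n$ and define their \emph{gluing}
\[
  g\bowtie d=g_0d_0\,a_1\,g_1d_1\dotsm a_n\,g_nd_n .
\]
The faces of $g\bowtie d$ are $g$ and $d$. Each $\Sigma_p$ is contained in $\Lambda$ or in $\Pi$, so words with the same faces are $\sim$-equivalent. Hence, for all words $w$ and all matching pairs $g,d$ and $g',d'$,
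\begin{equation}
  \label{eq:glue}
  w\sim w|_\Lambda\bowtie w|_\Pi,
  \qquad
  gg'\bowtie dd'\sim(g\bowtie d)(g'\bowtie d').
\end{equation}

\begin{definition}
  Let $L$ be closed. The \emph{face quotient} of $L$ by $g\in\Lambda^*$ is
  \[
    g\lquo L=\{d\in\Pi^*\mid d\text{ matches }g\text{ and }g\bowtie d\in L\}.
  \]
  We write $g\approx g'$ if $\sig(g)=\sig(g')$ and $g\lquo L=g'\lquo L$. The \emph{index} $\ind_J(L)$ is the supremum, over all $s\in\Theta^*$, of the number of $\approx$-classes with signature $s$.
\end{definition}

\begin{example}
  Take $J=\{1\}$ in Example~\ref{ex:two}. The language $L_{\mathrm{par}}$ has infinitely many face quotients, but only two for each signature $a^n$. Its index is therefore~$2$. For $L_{\mathrm{eq}}$, the $2^n$ words in $((\varepsilon+b)a)^n$ have the same signature and pairwise different quotients, so the index is infinite.
\end{example}

\begin{lemma}
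  \label{l:sym}
  If $\ind_J(L)$ is finite, then so is $\ind_{P-J}(L)$.
\end{lemma}

\begin{proof}
  For the complementary cut, the quotient of $L$ by a word $d\in\Pi^*$ is a union of $\approx$-classes with signature $\sig(d)$. Thus $\ind_{P-J}(L)\le 2^{\ind_J(L)}$.
\end{proof}

\begin{lemma}
  \label{l:necessary}
  A product language has finite index at every cut.
\end{lemma}

\begin{proof}
  Let $h$ be a colouring which determines $L$. Suppose that $g,g'\in\Lambda^*$ have the same signature and that $h_p(g|_p)=h_p(g'|_p)$ for all $p\in J$. Then $h(g\bowtie d)=h(g'\bowtie d)$ for every matching $d$, so $g\approx g'$. Hence $\ind_J(L)\le\prod_{p\in J}|M_p|$.
\end{proof}

\section{Myhill-Nerode theorem}
\label{se:mn}

Deleting an edge of a communication tree splits $P$ into two complementary cuts, which we call \emph{tree cuts}. This section is devoted to the following result.

\begin{theorem}
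  \label{t:MN}
  Let $\Sigma$ have a communication tree $T$, and let $L\subseteq\Sigma^*$ be regular and closed. The following are equivalent.
  \begin{itemize}
  \item[\rm(a)] $L$ is a product language.
  \item[\rm(b)] $L$ has finite index at every cut.
  \item[\rm(c)] $L$ has finite index at every tree cut of $T$.
  \end{itemize}
\end{theorem}

Lemma~\ref{l:necessary} shows (a)$\implies$(b), and (b)$\implies$(c) is trivial. For the remaining implication we first decompose $L$ along a single cut and then remove the leaves of $T$ one by one.

\subsection{Numbering the quotients}
\label{se:number}

Fix a regular closed language $L$, its minimal complete deterministic automaton $\mathcal A$ with state set $Q$, and an arbitrary cut $J$.

Words over $\Lambda-\Theta$ induce finitely many transformations of $Q$. Choose one word for each of these transformations, and let $\bar u$ be the chosen word which acts like $u$. Using a new symbol $\vdash$, define the \emph{code} of $g=g_0a_1g_1\dotsm a_ng_n\in\Lambda^*$ to be
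\[
  ({\vdash},\bar g_0)(a_1,\bar g_1)\dotsm(a_n,\bar g_n),
\]
a word over a finite alphabet. This code \emph{spells} the word $\bar g_0a_1\bar g_1\dotsm a_n\bar g_n$, which has the same code as $g$. Codes of words in $\Pi^*$ are defined in the same way. Whether $g\bowtie d\in L$ depends only on the codes of $g$ and $d$, so we may apply $\approx$ to codes. Codes are computed by finite transducers; hence the words whose code lies in a given regular set form a regular language.

Codes with the same signature have the same length. Call a relation between codes of a common signature \emph{synchronous} if writing its arguments underneath each other yields a regular language. By the closure of regular languages under Boolean operations and letter-to-letter morphisms, synchronous relations are closed under Boolean operations and under quantification over codes of the same signature.

The relation $g\bowtie d\in L$ is synchronous, since $\mathcal A$ can process one column at a time. Therefore $\approx$ is synchronous. So is the lexicographic order, for any fixed order on the letters. Call a code \emph{least} if it is lexicographically smallest in its $\approx$-class. We obtain:

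\begin{lemma}
  \label{l:least}
  The least codes form a regular language. For each $s\in\Theta^*$, the least codes with signature $s$ correspond bijectively to the $\approx$-classes with signature $s$. \qed
\end{lemma}

Let $\rep_i(s)\in\Lambda^*$ be the word spelled by the $i$-th least code with signature $s$, counted in lexicographic order. It is undefined if there are fewer than $i$ such codes. Put
\begin{align*}
  N_i&=\{g\in\Lambda^*\mid \rep_i(\sig(g))\text{ is defined and }g\approx\rep_i(\sig(g))\},\\
  L_i&=\{d\in\Pi^*\mid \rep_i(\sig(d))\text{ is defined and }\rep_i(\sig(d))\bowtie d\in L\}.
\end{align*}

\begin{lemma}
  \label{l:split}
  All $N_i$ and $L_i$ are regular. If $\ind_J(L)\le k$, then
  \[
    L=\bigcup_{i=1}^k\{w\in\Sigma^*\mid w|_\Lambda\in N_i,\ w|_\Pi\in L_i\}.
  \]
\end{lemma}

\begin{proof}
  For fixed $i$, the property of being a least code with exactly $i-1$ smaller least codes of the same signature is expressed by finitely many quantifiers, so it is synchronous. One more quantifier defines the codes of $N_i$, respectively of $L_i$. This proves regularity.

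  Let $w$ have faces $g$ and $d$ and signature $s$. There is exactly one $i$ with $g\in N_i$, and $i\le k$. By~\eqref{eq:glue},
  \[
    w\in L\iff d\in g\lquo L\iff d\in\rep_i(s)\lquo L\iff d\in L_i. \qedhere
  \]
\end{proof}

For two processes this already proves Theorem~\ref{t:MN}.

\subsection{Removing a leaf}

Let $p$ be a leaf of $T$ with neighbour $q$, and apply the above to the cut $J=\{p\}$. Every location which contains $p$ and another process is connected in $T$, so it contains $q$. Thus
\begin{equation}
  \label{eq:leaf}
  \Theta\subseteq\Sigma_q .
\end{equation}
The tree $T'=T-p$ is a communication tree for the distributed alphabet $\Sigma'=(\Sigma_r)_{r\ne p}$, whose set of letters is $\Pi$.

\begin{lemma}
  \label{l:leaf}
  Each $L_i$ is closed over $\Sigma'$. If $L$ has finite index at all tree cuts of $T$, then $L_i$ has finite index at all tree cuts of $T'$.
\end{lemma}

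\begin{proof}
  Suppose that $d,d'\in\Pi^*$ have the same views for all $r\ne p$. By~\eqref{eq:leaf} they have the same signature $s$. If $\rep_i(s)$ is defined, then $\rep_i(s)\bowtie d\sim\rep_i(s)\bowtie d'$. Hence $d\in L_i$ if and only if $d'\in L_i$.

  Now take an edge of $T'$, with sides $I\ni q$ and $R$. The same edge splits $T$ into $I^+=I\cup\{p\}$ and $R$. By~\eqref{eq:leaf} we have
  \[
    \Sigma_p\cap\Sigma_I=\Theta,
    \qquad
    \Sigma_{I^+}\cap\Sigma_R=\Sigma_I\cap\Sigma_R=:\Xi .
  \]
  Below, each gluing is taken along the intersection of the two alphabets involved.

  Let $g\in\Sigma_I^*$ and $s=g|_\Theta$. For every $d\in\Sigma_R^*$ with $d|_\Xi=g|_\Xi$ we have $(g\bowtie d)|_\Theta=s$, because $\Theta\subseteq\Sigma_I$. So if $\rep_i(s)$ is undefined, then $g\lquo L_i=\emptyset$.

  Otherwise let $g^+=\rep_i(s)\bowtie g\in\Sigma_{I^+}^*$, and note that $g^+|_\Xi=g|_\Xi$. The words
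  \[
    \rep_i(s)\bowtie(g\bowtie d)
    \qquad\text{and}\qquad
    g^+\bowtie d
  \]
  have the same views: $\rep_i(s)$ for $p$, $g|_r$ for $r\in I$, and $d|_r$ for $r\in R$. As $L$ is closed, $g\lquo L_i=g^+\lquo L$. Altogether $\ind_I(L_i)\le\ind_{I^+}(L)+1$, and Lemma~\ref{l:sym} takes care of the side~$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:MN}, {\rm(c)$\implies$(a)}]
  We use induction on $|P|$. For one process, every regular language is a direct product. Otherwise choose a leaf $p$ and let $k=\ind_{\{p\}}(L)$. By Lemmas~\ref{l:split} and~\ref{l:leaf} and the induction hypothesis, each of $L_1,\dots,L_k$ is a finite union of direct products over $\Sigma'$. Adding $N_i$ as the component for $p$ to each direct product in $L_i$ yields direct products over $\Sigma$. By Lemma~\ref{l:split} their union is $L$.
\end{proof}

\section{Ladders}
\label{se:ladders}

The index refers to infinitely many signatures. We show that it can be infinite for only one reason, which is visible in the minimal automaton. Keep $L$, $\mathcal A$, $Q$ and the cut $J$ as in Section~\ref{se:number}.

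For matching $g,d$ and $x\in Q$, let $x\cdot(g,d)$ be the state reached from $x$ on $g\bowtie d$. Since $L$ is closed and $\mathcal A$ is minimal, $\sim$-equivalent words act alike on $Q$. So by~\eqref{eq:glue}, $x\cdot(gg',dd')=(x\cdot(g,d))\cdot(g',d')$.

\begin{definition}
  A \emph{ladder} consists of states $x,y,y',z,z'$ with $z\ne z'$ and words $\alpha,\beta,\gamma\in\Lambda^*$ and $\delta_1,\dots,\delta_5\in\Pi^*$, all eight of the same signature, such that
  \begin{align*}
    x\cdot(\alpha,\delta_1)&=x,\\
    x\cdot(\beta,\delta_2)&=y, & x\cdot(\alpha,\delta_2)&=y',\\
    y\cdot(\gamma,\delta_3)&=y, & y'\cdot(\alpha,\delta_3)&=y',\\
    y\cdot(\gamma,\delta_4)&=z, & y'\cdot(\beta,\delta_4)&=z',\\
    z\cdot(\gamma,\delta_5)&=z, & z'\cdot(\gamma,\delta_5)&=z'.
  \end{align*}
\end{definition}

\begin{theorem}
  \label{t:ladder}
  The index $\ind_J(L)$ is infinite if and only if there is a ladder.
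\end{theorem}

\begin{example}
  For $L_{\mathrm{eq}}$, let $x=y=z$ be the initial state and $y'=z'$ the rejecting sink. A ladder is given by $\beta=ba$, $\delta_2=ca$, and all other words equal to $a$.
\end{example}

The two implications of Theorem~\ref{t:ladder} are Propositions~\ref{p:ladder1} and~\ref{p:ladder2}.

\begin{proposition}
  \label{p:ladder1}
  If there is a ladder, then $\ind_J(L)$ is infinite.
\end{proposition}

\begin{proof}
  By minimality, some word $u$ leads from the initial state to $x$, and some word $v$ is accepted from exactly one of $z$ and $z'$. For any $n$, the words
  \[
    f_i=u|_\Lambda\,\alpha^{i-1}\beta\gamma^{n-i}\,v|_\Lambda\qquad(1\le i\le n)
  \]
  have the same signature. For $i<j$ let
  $d=u|_\Pi\,\delta_1^{i-1}\delta_2\,\delta_3^{j-i-1}\delta_4\,\delta_5^{n-j}\,v|_\Pi$.
  Then $f_i\bowtie d$ is accepted if and only if $v$ is accepted from $z$, and $f_j\bowtie d$ is accepted if and only if $v$ is accepted from $z'$. Thus $f_i\not\approx f_j$, and $\ind_J(L)\ge n$.
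\end{proof}

For the converse we use the following theorem of Weber and Seidl \cite{WS}. Suppose that in a trim non-deterministic automaton the number of accepting paths per word is unbounded. Then there are states $e\ne e'$ and a word $t$ which labels paths $e\to e$, $e\to e'$ and $e'\to e'$.

\begin{lemma}
  \label{l:onesided}
  If $\ind_J(L)$ is infinite, then there are $g,\alpha,\beta,\gamma,g'\in\Lambda^*$ with $\sig(\alpha)=\sig(\beta)=\sig(\gamma)$ such that, for every $n$, the words $g\alpha^{i-1}\beta\gamma^{n-i}g'$ with $1\le i\le n$ are pairwise $\approx$-inequivalent.
\end{lemma}

\begin{proof}
  By Lemma~\ref{l:least} there is a trim deterministic automaton for the least codes. We may assume that its states remember the last letter read. Erase the second component of every transition label. The accepting paths of the resulting automaton on ${\vdash}s$ correspond bijectively to the least codes with signature $s$, so their number is unbounded.

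  Take $e$, $e'$ and $t$ as above. The word $t$ lies on a loop, so it does not contain $\vdash$. Let $\alpha$, $\beta$ and $\gamma$ be the words spelled by the original labels of the three paths. Let $g$ and $g'$ be spelled by a path from the initial state to $e$ and by a path from $e'$ to an accepting state.

  For fixed $n$, the $n$ words in the statement are spelled by $n$ different accepting paths of the deterministic automaton. They therefore come from different least codes with the same signature.
\end{proof}

\begin{proposition}
  \label{p:ladder2}
  If $\ind_J(L)$ is infinite, then there is a ladder.
\end{proposition}

\begin{proof}
  Take the words of Lemma~\ref{l:onesided}, and let $t=\sig(\alpha)$ and $N=(|Q|^2+1)!$. Consider the graph on $Q\times Q$ which, for all $\mu,\mu'\in\{\alpha,\beta,\gamma\}$ and all $\delta\in\Pi^*$ with signature $t$, has edges
  \[
    (y,y')\longrightarrow\big(y\cdot(\mu,\delta),\;y'\cdot(\mu',\delta)\big)
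  \]
  of \emph{kind} $(\mu,\mu')$.

  Some word $d$ lies in the quotient by exactly one of $g\alpha^N\beta\gamma^{2N}g'$ and $g\alpha^{2N}\beta\gamma^Ng'$. Cut $d$ into a piece matching $g$, then $3N+1$ pieces with signature $t$, and a piece matching $g'$. The two runs of $\mathcal A$ give a walk whose edges have kinds
  \[
    (\alpha,\alpha)^N\;(\beta,\alpha)\;(\gamma,\alpha)^{N-1}\;(\gamma,\beta)\;(\gamma,\gamma)^N .
  \]
  This walk begins on the diagonal of $Q\times Q$ and ends off it. Edges of kind $(\alpha,\alpha)$ or $(\gamma,\gamma)$ preserve the diagonal. Hence the first of the three long stretches lies on the diagonal, and the last one lies entirely off it.

  Each long stretch has at least $|Q|^2$ edges, so it contains a closed walk whose length divides $N$. Call these $C_1,C_2,C_3$, and let $v_1,v_2,v_3$ be the points of our walk at which they begin. The parts $W$ from $v_1$ to $v_2$ and $W'$ from $v_2$ to $v_3$ have kinds
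  \[
    (\alpha,\alpha)^k(\beta,\alpha)(\gamma,\alpha)^l
    \qquad\text{and}\qquad
    (\gamma,\alpha)^{k'}(\gamma,\beta)(\gamma,\gamma)^{l'},
  \]
  where $k,l'\le N$ and $l+k'=N-1$.

  Append $N$ edges around $C_2$ to $W$, and prepend $N$ edges around $C_2$ to $W'$. After this, $l,k'\ge N$ and $l+k'=3N-1$. Next, prolong $W$ backwards along $C_1$ until $k=k'$, and prolong $W'$ forwards along $C_3$ until $l'=l$. Both walks now have $3N$ edges. The walk $W$ leads from a vertex $(x,x)$ on $C_1$ to $(y,y')=v_2$, and $W'$ leads from there to a vertex $(z,z')$ on $C_3$, so that $z\ne z'$.

  At these three vertices there are closed walks with $3N$ edges around $C_1$, $C_2$ and $C_3$, respectively. Let $\delta_1,\dots,\delta_5$ be the concatenations of the words $\delta$ along the first closed walk, $W$, the second closed walk, $W'$, and the third closed walk. Together with $\alpha^{3N}$, $\alpha^k\beta\gamma^l$ and $\gamma^{3N}$ they form a ladder with signature $t^{3N}$.
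\end{proof}

\begin{corollary}
  \label{c:ptime}
  Given a distributed alphabet, a communication tree for it, and a deterministic finite automaton, one can decide in polynomial time whether the automaton recognises a product language.
\end{corollary}

\begin{proof}
  First minimise the automaton. By Lemma~\ref{l:proj}, its language is closed if and only if $ab$ and $ba$ act alike on $Q$ for all independent $a,b$. If this fails, the answer is negative. Otherwise, by Theorems~\ref{t:MN} and~\ref{t:ladder}, it remains to look for a ladder at each tree cut.

  Use one copy of $\mathcal A$ for each of the nine equations of a ladder, and allow the following moves on $Q^9$:
  \begin{itemize}
  \item a letter of $\Theta$ is read by all copies;
  \item for one of $\alpha,\beta,\gamma$, a letter of $\Lambda-\Theta$ is read by the copies whose equation mentions that word;
  \item for one of $\delta_1,\dots,\delta_5$, a letter of $\Pi-\Theta$ is read by the copies whose equation mentions that word.
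  \end{itemize}
  A sequence of moves builds eight words with a common signature, and all such tuples of words can be built. Each copy reads a word whose faces are the two words of its equation. Hence states $x,y,y'$ and $z\ne z'$ carry a ladder if and only if
  \[
    (x,y,y',y,y',z,z',z,z')\quad\text{is reachable from}\quad(x,x,x,y,y',y,y',z,z').
  \]
  For each cut this amounts to at most $|Q|^5$ reachability questions in a graph of polynomial size.
\end{proof}

\section{Cyclic architectures}
\label{se:cyclic}

In a cyclic architecture, one process may check a correlation between other processes without knowing which part of its own view matters for acceptance. We use this to show the following.

\begin{theorem}
  \label{t:undec}
  Over every cyclic architecture there is a fixed distributed alphabet for which it is undecidable, and in fact $\Sigma^0_1$-complete, whether a given regular closed language is a product language.
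\end{theorem}

We need two families of alphabets. Let $\Sigma$ be the disjoint union of $\Gamma_1,\dots,\Gamma_n$, and let $P=\{1,\dots,n\}$. We obtain an \emph{$n$-simplex} by setting $\Sigma_i=\Sigma-\Gamma_i$, and an \emph{$n$-ring} by setting $\Sigma_i=\Gamma_i\cup\Gamma_{i+1}$ with indices modulo $n$. A $2$-simplex consists of two disjoint alphabets, and a $3$-simplex is an alphabet over the triangle. In an $n$-simplex with $n\ge3$ no two letters are independent, so all languages are closed.

\subsection{Separation}

Two languages $K_0,K_1\subseteq\Sigma^*$, not necessarily closed, are \emph{separable} if $h(K_0)\cap h(K_1)=\emptyset$ for some colouring $h$. By Lemma~\ref{l:product}, a language is a product language if and only if it is separable from its complement.

On a $2$-simplex, this is the question whether two rational relations are separated by a recognisable one. That question is known to be undecidable, cf.~\cite{CG}. We include a proof of the form which we need.

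\begin{lemma}
  \label{l:sep}
  Fix the $2$-simplex with $|\Gamma_1|=|\Gamma_2|=2$. From a deterministic Turing machine one can compute disjoint regular languages $K_0$ and $K_1$ which are separable if and only if the machine halts on the empty tape.
\end{lemma}

\begin{proof}
  Write configurations as words in the usual way, so that the partial successor function $\nxt$ is a rational relation. Let $c_0,c_1,\dots$ be the computation on the empty tape, and let $\#$ be a new symbol. Let $R_0$ be the identity relation, and let $R_1$ consist of all pairs
  \[
    \big(e_1\#\dotsm e_r\#,\quad c_0\#\,\nxt(e_1)\#\dotsm\nxt(e_r)\#\,v\big),
  \]
  where $r\ge0$, the $e_j$ are configurations which have a successor, and $v$ is any word. Both relations are rational. They are disjoint, since in $R_1$ the second word contains more symbols $\#$ than the first.

  Encode all symbols by binary words of equal length, over $\Gamma_1$ in the first component and over $\Gamma_2$ in the second. Let $K_i$ consist of the words read along accepting paths of a two-tape automaton for $R_i$. Then $K_i$ is regular, and the pairs $(w|_{\Gamma_1},w|_{\Gamma_2})$ with $w\in K_i$ are the encodings of the pairs in $R_i$. In particular, $K_0$ and $K_1$ are disjoint. Put $u_r=c_0\#\dotsm c_{r-1}\#$.

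  Suppose that the machine does not halt. Every morphism from $\Gamma_2^*$ to a finite monoid identifies the encodings of $u_r$ and $u_s$ for some $r<s$. As $(u_r,u_r)\in R_0$ and $(u_r,u_s)\in R_1$, the languages are not separable.

  Suppose that the machine halts in $c_m$. Let $(u,u')\in R_1$, and let $i$ be maximal such that $u_i$ is a prefix of $u$. Since $c_m$ has no successor, $i\le m$. Then $u_{i+1}$ is a prefix of $u'$ but not of $u$. So $u$ and $u'$ remain different after truncation to length $|u_{m+1}|$. Truncation to a fixed length is a morphism into a finite monoid, and this yields a separating colouring.
\end{proof}

\subsection{Pointers}

The next construction turns a separation problem into a membership problem, at the price of one more process. The new process sees a list of instances and checks that each belongs to $K_0\cup K_1$. Only the old processes see which instance counts.

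Let $\Sigma$ be an $n$-simplex with $n\ge2$. Form an $(n+1)$-simplex $\Sigma^+$ by adding new letters:
\[
  \Gamma_i^+=\Gamma_i\cup\{\triangleright_i,\triangleleft_i\}\quad(i\le n),
  \qquad
  \Gamma_{n+1}^+=\{\star\}.
\]
The \emph{block} of $w\in\Sigma^*$ is $\blk w=\triangleright_1\dotsm\triangleright_n\,w\,\triangleleft_1\dotsm\triangleleft_n$. For disjoint regular $K_0,K_1\subseteq\Sigma^*$, let $D$ be the set of all words
\begin{equation}
  \label{eq:list}
  \blk{w_1}\dotsm\blk{w_{j-1}}\star\blk{w_j}\dotsm\blk{w_m}
  \qquad(1\le j\le m,\quad w_1,\dots,w_m\in K_0\cup K_1).
\end{equation}
Let $L(K_0,K_1)\subseteq D$ consist of those words for which $w_j\in K_1$. This language is effectively regular.

\begin{lemma}
  \label{l:format}
  $D$ is a direct product.
\end{lemma}

\begin{proof}
  Process $n+1$ checks that its view is a sequence of blocks of words from $K_0\cup K_1$. Each process $p\le n$ checks that $\star$ occurs exactly once and that, for each $i\le n$ with $i\ne p$, the first letter of $\Gamma_i^+$ after $\star$ exists and is $\triangleright_i$. All words of $D$ pass these tests.

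  Conversely, suppose that a word passes them. Since $n\ge2$, every $i\le n$ is tested by some process. If $\star$ were strictly inside a block, it would lie between the letters $\triangleright_i$ and $\triangleleft_i$ of that block for $i=1$ or $i=n$, and the test for $i$ would fail. Nor can $\star$ be the last letter. So the word is in $D$.
\end{proof}

\begin{proposition}
  \label{p:pointer}
  $L(K_0,K_1)$ is a product language over $\Sigma^+$ if and only if $K_0$ and $K_1$ are separable over $\Sigma$.
\end{proposition}

\begin{proof}
  Let $h$ separate $K_0$ and $K_1$. In the view of a process $p\le n$ on the word~\eqref{eq:list}, the letters of $\Sigma$ between $\star$ and the next closing letter $\triangleleft_i$ spell $w_j|_p$. So $p$ can compute $h_p(w_j|_p)$ with a finite automaton. By Lemma~\ref{l:format}, the words of $D$ with a given value of $h(w_j)$ thus form a direct product. The union of these, over all values in $h(K_1)$, is $L(K_0,K_1)$.

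  Conversely, let $h^+$ be a colouring which determines $L(K_0,K_1)$. Let $h$ consist of the restrictions of $h_p^+$ to $\Sigma_p^*$ for $p\le n$. Suppose that $h(v_0)=h(v_1)$ for some $v_0\in K_0$ and $v_1\in K_1$. Then for each $p\le n$,
  \[
    h_p^+(\blk{v_0}|_p)=h_p^+(\blk{v_1}|_p)=:e_p .
  \]
  Choose $N\ge1$ such that all $e_p^N$ are idempotent, and consider
  \[
    u_0=\blk{v_0}^N\star\blk{v_0}^N\blk{v_1}^{2N},
    \qquad
    u_1=\blk{v_0}^{2N}\blk{v_1}^N\star\blk{v_1}^N .
  \]
  Process $n+1$ has the same view of both words. For $p\le n$, both views are mapped to $e_p^N\,h_p^+(\star)\,e_p^N$. Hence $h^+(u_0)=h^+(u_1)$. But $u_1$ belongs to $L(K_0,K_1)$ and $u_0$ does not, a contradiction. So $h$ separates $K_0$ and $K_1$.
\end{proof}

\begin{example}
  Let $\Gamma_1=\{a\}$ and $\Gamma_2=\{b\}$. The languages $\{ab\}$ and $\{ba\}$ are not separable, so $L(\{ab\},\{ba\})$ is not a product language over the triangle. Yet every language over a $3$-simplex has index $1$ at each cut $\{p\}$, because there $\Theta=\Lambda$. By Lemma~\ref{l:sym} the index is finite at all cuts. Thus Theorem~\ref{t:MN} does not hold without the tree.
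\end{example}

\begin{proposition}
  \label{p:simplex}
  For every $n\ge3$ there is an $n$-simplex over which one can compute, from a deterministic Turing machine, a regular language that is a product language if and only if the machine halts on the empty tape.
\end{proposition}

\begin{proof}
  For $n=3$, combine Lemma~\ref{l:sep} with Proposition~\ref{p:pointer}. To pass from $n$ to $n+1$, apply Proposition~\ref{p:pointer} to the language for $n$ and its complement.
\end{proof}

\subsection{Rings}

In a ring, the two processes which need to know the pointer share no letter. We let them agree on it by sending a signal back and forth.

\begin{proposition}
  \label{p:ring}
  For every $n\ge4$, Proposition~\ref{p:simplex} also holds with an $n$-ring in place of the $n$-simplex, and the computed language is closed.
\end{proposition}

\begin{proof}
  Let $L=L(K_0,K_1)$ be the language constructed for the $3$-simplex. The letter $\star$ is shared by processes $1$ and $2$ and occurs exactly once in every word of $L$.

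  Let $k=n-2$. Replace $\star$ by letters $\star_1,\dots,\star_k$, giving $\star_1$ to process $1$ and $\star_k$ to process $2$. Add $k-1$ \emph{relay} processes with alphabets $\{\star_i,\star_{i+1}\}$ for $1\le i<k$. The result is an $n$-ring. Put
  \[
    Y=\star_1\dotsm\star_{k-1}\,\star_k\,\star_{k-1}\dotsm\star_1 .
  \]
  Let $E$ be the direct product of those words of which every relay has the same view as of $Y$, and whose view for process $1$ has the factor $\star_1\star_1$. Let $\varphi$ be the morphism which erases $\star_1,\dots,\star_{k-1}$, renames $\star_k$ to $\star$, and keeps all other letters. We show that the regular language $L^\circ=E\cap\varphi^{-1}(L)$ is closed, and that it is a product language if and only if $L$ is.

  Let $w\in E$. Any two adjacent letters of $Y$ share a relay. By Lemma~\ref{l:proj} applied to the relays, the stars in $w$ therefore spell $Y$. In particular, $\star_k$ lies between the two occurrences of $\star_1$, where process $1$ does nothing. Consequently:
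  \begin{itemize}
  \item $\varphi(w)|_1$ arises from $w|_1$ by replacing $\star_1\star_1$ with $\star$;
  \item $\varphi(w)|_2$ arises from $w|_2$ by renaming $\star_k$ to $\star$;
  \item $\varphi(w)|_3=w|_3$.
  \end{itemize}
  So $L^\circ$ is closed. These operations are performed by finite transducers, so $L^\circ$ is a product language whenever $L$ is.

  For the converse, let $\psi$ substitute $Y$ for $\star$, and let $u$ contain exactly one $\star$. This is a regular condition on $u|_1$. We have $\psi(u)\in E$ and $\varphi(\psi(u))=u$, so $u\in L$ if and only if $\psi(u)\in L^\circ$. The views of $\psi(u)$ for processes $1,2,3$ are morphic images of the corresponding views of $u$, and its views for the relays do not depend on $u$. Hence $L$ is a product language whenever $L^\circ$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:undec}]
  The problem is in $\Sigma^0_1$: enumerate all product automata and test each for equivalence with the input.

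  For hardness, take types $t_1,\dots,t_n$ as in Lemma~\ref{l:obstruction}. Use the letters of the $n$-simplex of Proposition~\ref{p:simplex} in the first case, and those of the $n$-ring of Proposition~\ref{p:ring} in the second. Give the letters of $\Gamma_i$ the location $t_i$.

  In the first case, choose a process $p_i\in\bigcap_{j\ne i}t_j$ for each $i$. Its alphabet is $\Sigma-\Gamma_i$. Every process misses some type $t_i$, and then its alphabet is contained in that of $p_i$.

  In the second case, choose $p_i\in t_i\cap t_{i+1}$. No process lies in two non-consecutive types of the cycle. So the alphabet of $p_i$ is $\Gamma_i\cup\Gamma_{i+1}$, and the alphabet of every process is contained in one of these.

  In both cases Lemma~\ref{l:dominated} allows us to delete all processes other than $p_1,\dots,p_n$. What remains is the simplex, respectively the ring, and the halting problem reduces to our problem.
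\end{proof}

Corollary~\ref{c:ptime} and Theorem~\ref{t:undec} together give the classification announced in the introduction.

\begin{corollary}
  \label{c:dichotomy}
  Fix an architecture, and consider the problem whether a given deterministic automaton, on a given distributed alphabet over this architecture, recognises a product language. The problem is decidable in polynomial time if the architecture is acyclic, and $\Sigma^0_1$-complete otherwise. \qed
\end{corollary}

In the cyclic case, no computable function bounds the size of a smallest equivalent product automaton in terms of the input, as exhaustive search would otherwise decide the problem. Undecidability also persists for products without an acceptance condition, which are common in synthesis \cite{CMT}.

\begin{corollary}
  For three processes it is undecidable whether a prefix-closed regular language is recognised by a product automaton in which all tuples of states are accepting.
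\end{corollary}

\begin{proof}
  Let $L$ be a regular language over the $3$-simplex $\Sigma$ of Proposition~\ref{p:simplex}. Add a letter $\$$ to all three alphabets and put $L'=\Sigma^*\cup L\$$. If $L'$ is a product language, then so is $L$, by Lemma~\ref{l:product}(c).

  Conversely, suppose that $L$ is a finite union of direct products. Replace each component $K_p$ by the prefix-closed language $\Sigma_p^*\cup K_p\$$, and add the direct product $\Sigma^*$. The union of the resulting direct products is $L'$. Each of them is recognised by a product automaton in which all tuples accept. The componentwise disjoint union of these automata, with the original initial tuples, recognises $L'$.
\end{proof}

\section{Conclusion and further work}

Quotients by faces, counted separately for each signature, characterise the product languages over acyclic architectures, and the characterisation can be checked in polynomial time. This answers the question of \cite{BBL} for two processes. Over all other architectures the problem is undecidable, so there no effective characterisation exists.

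Several questions remain. Our algorithm decides quickly whether a product automaton exists, but the construction of Section~\ref{se:mn} repeatedly eliminates quantifiers, and we do not know how large a smallest product automaton can be over a tree. Corollary~\ref{c:dichotomy} classifies architectures rather than individual alphabets; for very small cyclic alphabets, such as the triangle with one letter per type, our reduction does not apply. Finally, we have not decided the problem over trees for products in which all tuples accept. There the numbers of the quotients would have to be chosen consistently along all prefixes of an execution.

\begin{thebibliography}{99}

\bibitem{Arnold}
A.~Arnold.
\emph{Finite Transition Systems: Semantics of Communicating Systems}.
Prentice Hall, 1994.

\bibitem{AK}
A.~Atserias and P.~G. Kolaitis.
Structure and complexity of bag consistency.
In \emph{PODS}, 2021.

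\bibitem{BHLLN}
P.~Barcel\'o, C.-D. Hong, X.-B. Le, A.~W. Lin, and R.~Niskanen.
Monadic decomposability of regular relations.
In \emph{ICALP}, 2019.

\bibitem{BFMY}
C.~Beeri, R.~Fagin, D.~Maier, and M.~Yannakakis.
On the desirability of acyclic database schemes.
\emph{Journal of the ACM}, 30(3):479--513, 1983.

\bibitem{BBL}
J.~Berstel, L.~Boasson, and M.~Latteux.
Mixed languages.
\emph{Theoretical Computer Science}, 332:179--198, 2005.

\bibitem{CCG}
O.~Carton, C.~Choffrut, and S.~Grigorieff.
Decision problems among the main subfamilies of rational relations.
\emph{RAIRO Theoretical Informatics and Applications}, 40(2):255--275, 2006.

\bibitem{CMT}
I.~Castellani, M.~Mukund, and P.~S. Thiagarajan.
Synthesizing distributed transition systems from global specifications.
In \emph{FSTTCS}, LNCS 1738, 1999.

\bibitem{CG}
C.~Choffrut and S.~Grigorieff.
Separability of rational relations in $A^*\times\mathbb N^m$ by recognizable relations is decidable.
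\emph{Information Processing Letters}, 99(1):27--32, 2006.

\bibitem{CP}
R.~Cori and D.~Perrin.
Automates et commutations partielles.
\emph{RAIRO Informatique Th\'eorique}, 19(1):21--32, 1985.

\bibitem{Duboc}
C.~Duboc.
Mixed product and asynchronous automata.
\emph{Theoretical Computer Science}, 48:183--199, 1986.

\bibitem{FZ}
U.~Fahrenberg and K.~Ziemia\'nski.
Myhill-Nerode theorem for higher-dimensional automata.
\emph{Fundamenta Informaticae}, 192(3--4), 2024. arXiv:2210.08298.

\bibitem{KN}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem{Mukund}
M.~Mukund.
Automata on distributed alphabets.
In \emph{Modern Applications of Automata Theory}. World Scientific, 2012.

\bibitem{Thiagarajan}
P.~S. Thiagarajan.
A trace consistent subset of PTL.
In \emph{CONCUR}, LNCS 962, 1995.

\bibitem{WS}
A.~Weber and H.~Seidl.
On the degree of ambiguity of finite automata.
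\emph{Theoretical Computer Science}, 88(2):325--349, 1991.

\bibitem{Zielonka}
W.~Zielonka.
Notes on finite asynchronous automata.
\emph{RAIRO Informatique Th\'eorique et Applications}, 21(2):99--135, 1987.

\end{thebibliography}

\end{document}
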